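\documentclass[leqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HHp}{\mathcal{H}^{\mathrm{main}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IG}{\mathrm{IGr}}
\newcommand{\OG}{\mathrm{OGr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
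\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Which classical symplectic reductions are desingularized?]{Which classical symplectic reductions are desingularized by the invariant Hilbert scheme?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be one of the groups $GL_n$, $SL_n$, $O_n$, $SO_n$, $Sp_n$, acting on $(\CC^n\oplus\CC^{n*})^{\oplus m}$ with moment map $\mu$. For all $n$ and $m$, we decide whether the main component of the invariant Hilbert scheme desingularizes $\mu^{-1}(0)/\!/G$. It fails to do so exactly for $SO_n$ with $m\geq n\geq 7$, and for $SL_n$ with $m-3\geq n\geq 4$. The singularities are governed by arrangements of threshold hyperplanes, and smoothness for $SO_n$ with $n\leq 6$ is explained by the root system $E_8$. For $SO_n$ with $m\geq n\geq 16$, the main component is not even normal.
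\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

The ground field is $\CC$. Let a reductive group $G$ act on an affine variety whose categorical quotient is irreducible. The \textit{invariant Hilbert scheme} of Alexeev and Brion (\cite{AB,Br}) parametrizes the $G$-stable closed subschemes whose coordinate ring is isomorphic, as a $G$-module, to that of a general fiber of the quotient morphism. The closure of the set of general fibers, with its reduced structure, is the \textit{main component}. The \textit{Hilbert-Chow morphism} $\gamma$ from the main component to the quotient is projective and birational, and one would like to know when it is a desingularization.

We consider this question for symplectic reductions. Let $V$ and $V'$ be vector spaces of dimensions $n,m\geq 1$, and let $G$ be $GL(V)$, $SL(V)$, $O(V)$, $SO(V)$ or $Sp(V)$, acting on
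$$W:=(V\oplus V^*)^{\oplus m}=\Hom(V',V)\times\Hom(V,V').$$
Let $\mu^{-1}(0)$ be the reduced zero fiber of the moment map, and $\nu:\mu^{-1}(0)\to\mu^{-1}(0)/\!/G$ the quotient morphism. We fix an irreducible component $Y$ of $\mu^{-1}(0)/\!/G$, and write $\HHp$ for the main component of the invariant Hilbert scheme of $\nu^{-1}(Y)$. For $G=SL(V)$, the zero fiber consists of the pairs $(u_1,u_2)$ such that $u_1u_2=t\,\Id$ for some scalar $t$. If $m\geq n$, then the closure of the locus $t\neq0$ is a component $Y_0$ of the quotient, which we call \textit{principal}.

Becker (\cite{Be}) treated the case of $Sp_2$ with $m=3$. Terpereau (\cite[Theorems A and B]{Te2}) showed that $\gamma$ is a desingularization for $GL_n$ and $O_n$ with $n\leq2$ and for $Sp_n$ with $n\leq4$, apart from some small odd values of $m$. For these three series he also determined when $\gamma$ is a symplectic desingularization, which requires $n$ to be large compared with $m$. Lehn and Terpereau (\cite{LT}) proved, by computer-assisted deformation theory, that the main component is smooth for $GL_3$ acting on vectors and covectors and for $SO_3$ acting on three vectors. With the reduction principle of \cite{Te2}, their first result settles the symplectic reduction for $GL_3$ and $m\geq6$. The groups $SL(V)$ and $SO(V)$ are left open in \cite{Te2}. Our main result is the complete classification.

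\begin{thmA}\emph{(Sections \ref{sGL}, \ref{ssSO} and \ref{ssSL})}
The Hilbert-Chow morphism $\gamma:\HHp\to Y$ is a desingularization, except in the following cases, where $\HHp$ is singular:
\begin{itemize}
\item $G=SO(V)$, $n\geq7$ and $m\geq n$;
\item $G=SL(V)$, $n\geq4$, $m\geq n+3$ and $Y=Y_0$.
\end{itemize}
\end{thmA}

To describe $\gamma$, we define integers $N$, $k$ and a vector bundle $\EE$ over a flag variety $\FF$ by the table below. The letter $\TT$ denotes tautological bundles, and $\IG$, $\OG$ are the symplectic and orthogonal isotropic Grassmannians. When the latter is disconnected, we keep the component corresponding to $Y$.
$$\begin{array}{c|c|c|c|c}
G&N&\FF&\EE&k+1\\ \hline
GL(V)&\min(n,\lfloor m/2\rfloor)&\mathrm{Fl}(N,m-N;V')&\Hom(V'/\TT_2,\TT_1)&\min(n,m-n)\\
O(V)&\min(n,m)&\IG(N,\CC^{2m})&S^2\TT&\min(n,2m-n)\\
Sp(V)&\min(n,2\lfloor m/2\rfloor)&\OG(N,\CC^{2m})&\Lambda^2\TT&\min(\frac n2,m-\frac n2)
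\end{array}$$

\begin{thmB}\emph{(Sections \ref{sGL}, \ref{sSO} and \ref{sSL})}
\begin{enumerate}
\item For $G=GL(V)$, $O(V)$ or $Sp(V)$, the variety $\HHp$ is obtained from $\EE$ by blowing up successively, for $0\leq j<k$, the strict transform of the locus of rank $\leq j$ (of rank $\leq 2j$ for $Sp(V)$).
\item Let $G=SO(V)$, resp.\ $SL(V)$, with $n\geq2$. If $m<n$, or if $G=SL(V)$ and $Y$ is not principal, then $\HHp$ is the same as for $O(V)$, resp.\ $GL(V)$. Otherwise, $\gamma$ is a symplectic desingularization if and only if $G=SL(V)$ and $m=n$. It is then the minimal desingularization of a surface singularity of type $A_{n-1}$.
\end{enumerate}
\end{thmB}

Part (1) includes the odd values of $m$ for which the general fibers of $\nu$ are reducible; these were set aside in \cite{Te2}. In large rank, the failure in Theorem A is more severe.

\begin{propC}\emph{(Section \ref{ssnormal})}
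If $G=SO(V)$ and $m\geq n\geq16$, then $\HHp$ is not normal.
\end{propC}

We do not claim that the bound $16$ is optimal.

The use of covariants to map the invariant Hilbert scheme to Grassmannians, and of the resulting homogeneous bundles, comes from \cite{Be,Te1,Te2}. We combine it with a straightening law, proved in Section \ref{sgen}, of the kind introduced by Berele (\cite{Ber}) and by King and Welsh (\cite{KW}). In Section \ref{smodels} we deduce explicit bases of all modules of covariants, which reduce the question of smoothness to the shape of the chambers of a hyperplane arrangement. For $GL(V)$, $O(V)$ and $Sp(V)$ there is a single chamber (Section \ref{sGL}). For $SO(V)$ one finds the chambers known from the theory of polygon spaces (\cite{HR}), and for $SL(V)$ a variant of them. These two groups are treated in Sections \ref{sSO} and \ref{sSL}.

\section{Generalities on covariants and tableaux}\label{sgen}

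\subsection{Covariants}
In this subsection $W$ is any $G$-module, and $\Hilb(W)$ is an invariant Hilbert scheme whose members $Z\subset W$ have only constant invariants. For a finite-dimensional $G$-module $M$, let $\Cov(Z,M)$ be the space of equivariant morphisms $Z\to M$. These spaces are the fibers of a vector bundle on $\Hilb(W)$, generated by the covariants $W\to M$. We will use four facts.

\begin{itemize}
\item[(F1)] Finitely many of these bundles define a closed embedding of $\Hilb(W)$ into the product of $W/\!/G$ and some Grassmannians. It is equivariant for linear groups commuting with $G$ (\cite[Introduction]{Te1}). If some covariants form a basis of $\Cov(Z,M)$, then the coefficients of any covariant in this basis are regular functions near $Z$.

\item[(F2)] Consider a flat family over a dense open subset of an irreducible variety $\Spec R$. Suppose that every irreducible $G$-module is a summand of some $M$ for which the covariants $W\to M$, restricted to the family, generate a free $R$-module. Then the closure of the family in $\Spec R\times W$ is flat, since these are its modules of covariants. So the map to $\Hilb(W)$ extends to $\Spec R$.

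\item[(F3)] Let $G'\subset G$ be a reductive subgroup. If the members of an irreducible family have only constant $G'$-invariants, then the closures of this family in the Hilbert schemes for $G$ and for $G'$ are isomorphic. Indeed, by flatness, each of the two universal families is a family for the other functor.

\item[(F4)] Let $W=W_0\oplus W_1$, where $W_1$ is a sum of copies of $V$ and $V^*$. Consider the open subset of $\Hilb(W)$ on which some given covariants of $W_0$ are bases of $\Cov(Z,V)$ and $\Cov(Z,V^*)$. There, the components of $Z\to W_1$ are unique linear combinations of these covariants, so that $Z$ is a graph over a closed subscheme of $W_0$. Hence this open subset is the product of an open subset of $\Hilb(W_0)$ and the affine space of coefficients.
\end{itemize}

\subsection{A straightening law}
Let $G=GL(V)$, $O(V)$ or $Sp(V)$, and put $\ell:=n$, $n$ or $n/2$ respectively. We use \textit{letters} $j,\bar j$ of \textit{index} $j\in[1,\ell]$, as follows.
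\begin{itemize}
\item For $GL(V)$, let $(e_j)$ and $(e_{\bar j})$ be dual bases of $V$ and $V^*$. A tableau is a pair of filled Young diagrams, one with unbarred and one with barred letters. Its \textit{head} consists of the first column of each.
\item For $O(V)$, let $(e_j)$ be an orthonormal basis; there are no barred letters. The head of a tableau consists of its first two columns.
\item For $Sp(V)$, let $(e_j,e_{\bar j})$ be a symplectic basis, with $1<\bar1<2<\bar 2<\cdots$. The head of a tableau is its first column.
\end{itemize}
By Weyl's construction (\cite{We}), the irreducible $G$-modules $M_\lambda$ correspond to the shapes $\lambda$ whose head has at most $\ell$ boxes. The module $M_\lambda$ occurs once in the tensor product of the exterior powers attached to the columns. It is the quotient of this product by the Pl\"ucker relations and by the tensors having the invariant $2$-tensor as a factor. So a tableau $T$ of shape $\lambda$ defines a vector $v_T\in M_\lambda$. We call $T$ \textit{standard} if it is semistandard and satisfies, for every $i$,
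\begin{equation}\tag{$C_i$}
\text{the head of $T$ contains at most $i$ letters of index $\leq i$.}
\end{equation}
The number of standard tableaux of shape $\lambda$ is $\dim M_\lambda$: see \cite{St} for $GL(V)$, \cite{Ki} for $Sp(V)$, and \cite{Pr} for $O(V)$. (The last case is the iteration of the branching rule: $M_\lambda$ restricts to the sum of those irreducible $O_{n-1}$-modules whose shape is $\lambda$ minus a horizontal strip.)

The \textit{pair} of index $j$ is $\{j,\bar j\}$, or $\{j,j\}$ for $O(V)$. A \textit{raising} replaces, in a multiset of letters, a pair by a pair of larger index. For $i<\ell$, a tableau is \textit{$i$-critical} if it is reduced to a head with $i+1$ boxes, each column being an interval of its alphabet which ends with the last letter of index $i$.

\begin{lemma}\label{straight}
\begin{enumerate}
\item Every $v_T$ is a linear combination of vectors $v_{T'}$, where $T'$ is standard and its content is obtained from that of $T$ by a sequence of raisings. In particular, the standard $v_T$ form a basis of $M_\lambda$.
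\item Let $T$ be $i$-critical, and let $T^+$ be obtained by raising its pair of index $i$ to $i+1$. Then $T^+$ is standard, and $v_{T^+}$ has a nonzero coefficient in $v_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Pl\"ucker relations express $v_T$ in terms of semistandard tableaux with the same content. Let $T$ be semistandard and violate $(C_i)$. We view its head as a monomial $\omega$ in the exterior algebra of $V\oplus V^*$, $V\oplus V$ or $V$, and we let $z_j$ be the product of the two basis vectors of index $j$. The $z_j$ commute and have square zero, and the multiples of $\theta:=\sum z_j$ give zero in $M_\lambda$.

Let $J_2$, resp.\ $J_0$, be the set of indices $\leq i$ which occur twice, resp.\ do not occur, in $\omega$. Then $p:=|J_2|>|J_0|$, and hence, modulo $\theta$,
$$\Big(\sum_{j\notin J_0}z_j\Big)^p\equiv\Big(-\sum_{j\in J_0}z_j\Big)^p=0.$$
Write $z_J:=\prod_{j\in J}z_j$ and $\omega=z_{J_2}\omega'$. As $z_j\omega'=0$ whenever $j$ occurs once, we get
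\begin{equation}\label{rel}
\sum_J z_J\,\omega'\equiv0,
\end{equation}
where $J$ runs over the $p$-element subsets of $J_2\cup[i+1,\ell]$. Every term other than $\omega$ is obtained by raisings and has a larger sum of indices. So (1) follows by descending induction on this sum, and from the dimension count.

In (2), the tableau $T^+$ is semistandard. It has at most $\max(j,2j-i+1)=j$ letters of index $\leq j$ for $j<i$, it has $i-1$ letters of index $\leq i$, and $i+1$ letters in all. So it is standard. It is the only term of (\ref{rel}) whose sum of indices exceeds that of $T$ by exactly $2$. Since straightening never lowers this sum, it cannot be cancelled.
\end{proof}

\section{Local models and their chambers}\label{smodels}

\subsection{The models}
For $SL(V)$ and $SO(V)$, we use the letters of $GL(V)$ and $O(V)$. We fix $s\in[0,\ell]$, and consider tuples of vectors and covectors labelled by letters. We denote by $f$ the Gram matrix of those of index $>s$. It lies in a space $Q$ of square, symmetric or skew-symmetric matrices. If there are $n$ vectors, then $d$ is their determinant. We define five families $X^\circ$ of subvarieties, in which $f$ is non-degenerate and $t,d\in\CC^*$.

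\begin{enumerate}
\item[(I)] $G=GL(V)$, $O(V)$ or $Sp(V)$. Only the letters of index $>s$ are used. The member attached to $f$ is the orbit of tuples with Gram matrix $f$.
\item[(II)] $G=GL(V)$ or $Sp(V)$, and $s\geq1$. To the tuples of (I) we add two elements $v',v''$ (a vector and a covector, resp.\ two vectors) which are orthogonal to the tuple, and of which at least one is zero.
\item[(III)] $G=SO(V)$, $n\geq3$ and $s=0$. The members are the orbits of $n$ vectors with invariants $(f,d)$, where $d^2=\det f$.
\item[(IV)] $G=SL(V)$ and $n\geq3$. The member attached to $(f,t,d)$ is the orbit of $n$ vectors and $n$ covectors with Gram matrix $\diag(tI_s,f)$ and determinant $d$. We record it together with the matrix $tf^{-1}\in Q$.
\item[(V)] $G=SL(V)$, $n\geq3$ and $s\geq1$. The member attached to $(f,d)$ is the orbit of $n$ vectors, and of covectors of index $>s$, with Gram matrix $(0\ f)$ and determinant $d$.
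\end{enumerate}
The \textit{model} $X$ is the closure of $X^\circ$ in the invariant Hilbert scheme, or in its product with $Q$ in type (IV).

Let $K$ be the group of linear substitutions of the vectors of index $>s$, and independently of the covectors of index $>s$. In types (IV) and (V) we add a factor $\Gm^2$, which rescales the vectors and the covectors of index $\leq s$ (if $s=0$, it only rescales $t$). Then $K$ acts on $X$, with open orbit $X^\circ$. Let $\Tor\subset K$ be the diagonal torus. Let $U\subset K$ be the unipotent group that adds to each vector or covector combinations of those of larger index.

Let $D\subset X^\circ$ be the locus where $f$ is diagonal, with entries $f_j$, $j>s$ (for $Sp(V)$, block diagonal with Pfaffians $f_j$). We put $f_j:=t$ for $j\leq s$ in type (IV), and $f_j:=0$ for $j\le s$ in type (V). By Gaussian elimination, $U\times D\to X^\circ$ is an open immersion. Moreover, $D$ is a quotient torus $\Tor/S$, whose character lattice $\Lambda$ is generated by those of $f_j$ ($j>s$), $t$, $d$ which are defined. We note that
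\begin{equation}\label{roots}
\text{no root of $K$ relating two different indices is trivial on $S$, and $(X^\circ)^S=D$.}
\end{equation}
Indeed, one can rescale the letters $j$ and $\bar j$ by inverse factors (by $-1$ in the orthogonal case). One then restores $d$, if it is defined, by using a third index or the factor $\Gm^2$.

We also regard characters as linear forms on $\Hom(\Lambda,\RR)$. They are then written additively, and $f_j,t,d$ become $a_j,\tau,c$ (with $a_j=+\infty$ if $f_j=0$). We put $f_J:=\prod_{j\in J}f_j$, $a_J:=\sum_{j\in J}a_j$, and $\alpha_i:=a_i-a_{i+1}$ for $s<i<\ell$. Let $\Delta$ be the cone given by $a_{s+1}\geq\cdots\geq a_\ell\geq0$, together with
$$\tau\geq a_{s+1}\ \text{ and }\ 0\leq c\leq a_{[1,n]}\ \text{ in type (IV)},\qquad c\geq0\ \text{ in type (V)}.$$
In types (III)--(V), the forms $\pm(c-a_J)$, where $J\subset[1,n]$ and $f_J\neq0$, are called \textit{ratios}. Their hyperplanes cut $\Delta$ into closed cones of full dimension, the \textit{chambers}. In types (I) and (II), the only chamber is $\Delta$.

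Fix a chamber $\Ch$. Its \textit{generators} are the $\alpha_i$, the form $a_\ell$, the form $\tau-a_{s+1}$ in type (IV) (these two only if $s<\ell$), and the ratios which are nonnegative on $\Ch$. They are primitive in $\Lambda$. The monoid $\Gamma_\Ch$ that they generate spans the group $\Lambda$ and the dual cone $\Ch^\vee$. A \textit{wall} is a generator which spans an extremal ray of $\Ch^\vee$.

In types (III)--(V), an unbarred column with set of indices $I$ is \textit{light} if $a_{I^c}>c$ inside $\Ch$, and a barred column $J$ is light if $a_J<c$ inside $\Ch$. In types (I) and (II), all columns are light. A tableau is light if its columns are. Lightness is preserved when letters are deleted or increased. Furthermore,
\begin{equation}\label{sym}
\text{$\alpha_i$ is a wall $\iff$ lightness is invariant under the exchange of $i$ and $i+1$.}
\end{equation}
Indeed, if lightness is not invariant, then $\alpha_i$ is the sum of two ratios in $\Gamma_\Ch$. If it is invariant, then averaging $a_i$ and $a_{i+1}$ at an interior point of $\Ch$ gives a point where $\alpha_i$ is the only vanishing generator.

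\subsection{Bases of covariants}
A tableau $T$ in the letters of the model defines a covariant $P_T$, by substituting the tuple for the basis vectors in $v_T$. In type (II) we use the following convention. For $GL(V)$, the letters $s$ and $\bar s$ stand for $v'$ and $v''$, and a tableau may not contain both. For $Sp(V)$, the letter $\bar s$ is allowed. It stands either everywhere for $v'$ or everywhere for $v''$, so that a tableau containing it is counted twice. In types (III)--(V), we regard the covariants with values in $M_\lambda\otimes\det^p$ as taking values in $M_\lambda$; here $p\in\{0,1\}$ for $SO(V)$, and $p\in\ZZ$ for $SL(V)$.

\begin{lemma}\label{bases}
The inclusion $D\subset X$ extends to a morphism $\Spec\CC[\Gamma_\Ch]\to X$. At each point $Z$ of its image, the $P_T$ with $T$ light and standard form bases of the spaces $\Cov(Z,M_\lambda)$.
\end{lemma}

\begin{proof}
A member of $D$ contains a tuple $(x_je_j,\,y_je_{\bar j})$ with $x_jy_j=f_j$ (with $x_j^2=f_j$ in the orthogonal case), and a covariant on this member is determined by its value there. The value of $P_T$ is $x^Tv_T$, where $x^T$ is the monomial in the $x_j,y_j$ given by the content of $T$. In type (II) we use two points instead, where one of $v',v''$ is the corresponding basis vector of index $s$ and the other is zero. Their orbits are dense in the two components, and covariants of different bidegrees in $(v',v'')$ are independent.

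By the first fundamental theorem, the $P_T$ generate the covariants of $GL(V)$, $O(V)$ or $Sp(V)$ over the invariants, and the invariants restrict to elements of $\CC[\Gamma_\Ch]$. A raising from $j$ to $j'$ does not leave the letters of the model, and it divides $x^T$ by $f_j/f_{j'}\in\Gamma_\Ch$. So, by Lemma \ref{straight}, the standard $P_T$ are a basis of the $\CC[\Gamma_\Ch]$-module generated by these covariants. In view of (F2), this settles types (I) and (II). In the other types, we must add up these modules over the twists by $\det^p$. By multiplicity one, the identifications between the twists are induced by the Hodge star on one column.

For $SO(V)$, let $p_i$ and $q_i$ be the numbers of letters $\leq i$ in the first and second columns. The conditions of standardness that involve the first column $I$ are $q_i\leq p_i\leq i-q_i$. So replacing $I$ by $I^c$ is a bijection between the standard tableaux of the two twists. It preserves the line $\CC v_T$, and multiplies $x^T$ by $d/f_I$. Exactly one of the two tableaux is light, and its monomial divides the other one by an element of $\Gamma_\Ch$.

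For $SL(V)$, the Hodge star turns the first unbarred column $I$ into a new first barred column $I^c$. A tableau is standard exactly when the complements of its barred columns, in reverse order, followed by its unbarred columns, form a semistandard array. We pad this array with full columns on the left and empty columns on the right. The standard tableaux of the various twists which give the same line $\CC v_T$ correspond to the ways of cutting the array in two. Moving the cut across a column $I$ multiplies $x^T$ by $(d/f_{I^c})^{\pm1}$; in type (V), the tableaux that use a missing covector give zero. Along the array, $a_{I^c}$ increases from $0$ to a value larger than $c$. Hence exactly one cut is light, and the other monomials are multiples of its monomial by elements of $\CC[\Gamma_\Ch]$.

In both cases the light standard $P_T$ are a basis, and (F2) applies.
\end{proof}

Let $D_\Ch:=\Spec\CC[\Ch^\vee\cap\Lambda]$ be the normalization of $\Spec\CC[\Gamma_\Ch]$. We obtain a birational morphism $\psi:U\times D_\Ch\to X$. We denote by $z=z_\Ch$ the image of the origin, that is, of the $\Tor$-fixed point. The invariants $f$, $t$, $d$, the determinant of the covectors and the matrix $tf^{-1}$ all vanish at $z$.

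\begin{lemma}\label{cover}
Every point of $X$ is $K$-conjugate to the limit of an arc in $D$ whose vector of valuations lies in $\Delta$. If $\Ch$ is any chamber containing this vector, then the limit lies in $\psi(D_\Ch)$, and it is a smooth point of $X$ as soon as $z_\Ch$ is.
\end{lemma}

\begin{proof}
The point is the limit of an element of $X^\circ(\CC(\!(\varepsilon)\!))$. By the Smith normal form, or its symmetric or skew-symmetric version, an element of $K(\CC[[\varepsilon]])$ makes $f$ diagonal with decreasing valuations. The inequalities of $\Delta$ hold because the invariants and $tf^{-1}$ have limits. The arc then has a limit in $D_\Ch$. Finally, every $\Tor$-orbit of $D_\Ch$ contains the origin in its closure.
\end{proof}

\subsection{Criteria for smoothness and for singularity}
A character is \textit{visible} if it is the restriction to $D$ of a $\Tor$-semi-invariant rational function on $X$ which is regular at $z$. The visible characters form a monoid. It contains $f_\ell$ and $t/f_{s+1}$. By (F1) and Lemma \ref{bases}, applied to single columns, it also contains the ratios in $\Gamma_\Ch$. However, $\alpha_i$ need not be visible.

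Let $\Sigma$ be the set of $i$ such that $\alpha_i$ is a wall, and such that every light semistandard tableau in the letters of the model, of any shape, satisfies $(C_i)$. Joining $i$ to $i+1$ for $i\in\Sigma$ divides $[s+1,\ell]$ into \textit{blocks}. Let $L\subset K$ be the block diagonal Levi subgroup, and $U_\Sigma\subset U$ the unipotent radical of $LU$.

\begin{lemma}\label{stab}
If $i\notin\Sigma$, then $\alpha_i$ is visible. The stabilizer of $z$ is the parabolic subgroup opposite to $LU$.
\end{lemma}

\begin{proof}
Let $i\notin\Sigma$. If $\alpha_i$ is not a wall, then it is a sum of two visible ratios. Otherwise some light tableau violates $(C_i)$. By deleting and increasing letters, we get a light $i$-critical tableau $T$ in the letters of the model. Then $T^+$ is light and standard. By Lemma \ref{straight}(2), the coefficient of $P_{T^+}$ in $P_T$ restricts on $D$ to a nonzero multiple of $f_i/f_{i+1}$.

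Choose a one-parameter subgroup $\zeta$ of $\Tor$ which maps to the interior of $\Ch$, and which, up to a central factor, has the same weight on the letters $j$ and $\bar j$. The coordinates of $U\times D_\Ch$ have positive weights for $\zeta$. Hence so does every nonzero semi-invariant function in the maximal ideal of $z$. It follows that the root subgroups not contained in $U$ fix $z$. So the stabilizer is parabolic, and we must decide whether it contains a simple reflection $w$ that exchanges a letter of index $i$ with a letter of index $i+1$.

If $i\notin\Sigma$, then $w$ transforms a function of weight $\alpha_i$ into a function whose $\zeta$-weight is $\leq0$. As $\alpha_i$ is visible, $w$ does not fix $z$.

Let $i\in\Sigma$. The Bender-Knuth involution attached to $w$ acts on semistandard tableaux and transforms their content by $w$. It changes each column at most by exchanging the two letters. So it preserves lightness, by (\ref{sym}), and the conditions $(C_j)$ for $j\neq i$. As $(C_i)$ is automatic, it preserves the light standard tableaux. Therefore the weights of $\Cov(z,M)$ are $w$-invariant for all $M=M_\lambda$, and so is the weight of the corresponding Pl\"ucker vector. This is a highest weight vector, hence its line is fixed by $w$. By (F1), $w$ fixes $z$.
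\end{proof}

\begin{proposition}\label{smooth}
Suppose that the walls of $\Ch$ form a basis of $\Lambda$. Suppose also that, for every block $B$ with $|B|>1$, exactly one wall $\varphi_B$ other than the $\alpha_i$ $(i\in\Sigma)$ is not invariant under the permutations of $B$, and that
$$\varphi_B=\chi_B\,f_{\max B},$$
where $\chi_B$ is invariant under the permutations of every block. Then $z$ has an open neighborhood in $X$ which is an affine space.
\end{proposition}

\begin{proof}
Let $X_L^\circ=L\cdot D$ be the locus where $f$ is block diagonal, with blocks $f^B\in Q_B$. A character which is invariant under the permutations of every block is a monomial in $t$, $d$ and the determinants (or Pfaffians) of the blocks. So it extends to an $L$-semi-invariant function on $X_L^\circ$. Consider the $L$-equivariant map
$$X_L^\circ\longrightarrow\NN:=\bigoplus_{|B|>1}Q_B\ \oplus\ \bigoplus_\varphi\CC$$
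given by the matrices $\chi_Bf^B$ and by the invariant walls $\varphi$. The characters $\chi_Bf_j$ ($j\in B$) and the invariant walls form a basis of $\Lambda$, which is permuted by the permutations of the blocks. Thus every invariant character is a monomial in the invariant walls and the determinants (or Pfaffians) of the $\chi_Bf^B$. In particular, one recovers the $\chi_B$, then $f$, $t$ and $d$. So our map is an isomorphism onto the open $L$-orbit of $\NN$.

Since $L$ is reductive and fixes $z$, (F1) provides an $L$-stable affine neighborhood $\Omega$ of $z$. It contains $\psi((U\cap L)\times D_\Ch)$. The natural map $(U\cap L)\times D_\Ch\to\NN$ is an isomorphism over the open set where the proper lower right principal minors (or Pfaffians) of all the blocks are nonzero. This set meets every divisor in the complement of the open orbit. Hence the rational map $\NN\dashrightarrow\Omega$ is defined in codimension one. As $\Omega$ is affine, it is a morphism. We obtain a birational $L$-equivariant morphism
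$$\Psi:U_\Sigma\times\NN\to X,\qquad\Psi(1,0)=z.$$
The weights of $\zeta$ on the source are positive, because the weight of an off-diagonal entry is the mean of two diagonal weights. In particular, the image of $\Psi$ lies in $\Omega$.

The kernel of $d\Psi$ at $(1,0)$ is an $L$-submodule of $\mathrm{Lie}(U_\Sigma)\oplus\NN$. Each irreducible summand of $\NN$ contains the coordinate axis of $D_\Ch$ attached to a wall other than the $\alpha_i$, $i\in\Sigma$. This wall is visible, so the axis is not in the kernel. By (\ref{roots}), its weight occurs only once in $\mathrm{Lie}(U_\Sigma)\oplus\NN$. Hence the kernel lies in $\mathrm{Lie}(U_\Sigma)$, and it is zero by Lemma \ref{stab}. By the graded Nakayama lemma, $\Psi$ is a closed immersion into $\Omega$. Being dominant, it is an isomorphism onto $\Omega$.
\end{proof}

\begin{proposition}\label{singular}
If the ratios which are walls of $\Ch$ are linearly dependent, then $X$ is singular at $z$.
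\end{proposition}

\begin{proof}
Suppose that $X$ is smooth at $z$. Then so is the fixed locus $X^S$, since $S$ is reductive. By (\ref{roots}), the closure $\overline D$ is an irreducible component of $X^S$, so it is smooth at $z$. Its $\Tor$-stable affine neighborhood of $z$ is therefore given by a free monoid. This monoid is contained in $\Ch^\vee$, and it contains the visible characters. So the visible walls span distinct extremal rays of a simplicial cone, and they are linearly independent.
\end{proof}

\section{Case of \texorpdfstring{$GL_n$, $O_n$ and $Sp_n$}{GLn, On and Spn}}\label{sGL}

\subsection{The reduction principle}
We follow \cite{Te2}, and add the odd cases. For $G=GL(V)$, put $H:=GL(V')$. The zero fiber is given by $u_1u_2=0$, and the quotient morphism by $f=u_2u_1$. A general $f$ has rank $N$. Put $L_1:=\Ima f$ and $L_2:=\Ker f$. On the fiber over $f$, we have
$$L_1\subset\Ima u_2\subset\Ker u_1\subset L_2.$$
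If $N=n$ or $m=2N$, then $\Ima u_2=L_1$ and $\Ker u_1=L_2$, and the fiber is a member of the family (I) with $s=n-N$. Otherwise $L_2/L_1$ is a line. It contributes a vector $v'$ to $u_1$ and a covector $v''$ to $u_2$, and $u_1u_2=v'\otimes v''$. The fiber is then a member of (II), again with $s=n-N$.

For $G=O(V)$, resp.\ $Sp(V)$, write $W=E\otimes V$, where $E$ is a symplectic, resp.\ quadratic, space of dimension $2m$, and put $H:=Sp(E)$, resp.\ $SO(E)$. Then $\mu(w)=0$ if and only if the \textit{support} of $w$, that is, the image of $V^*\to E$, is isotropic. A general invariant $f\in S^2E$, resp.\ $\Lambda^2E$, has rank $N$, and the support of any point of its fiber contains $L_1:=\Ima f$. If $N\in\{m,n\}$, then the support equals $L_1$, and the fiber is of type (I). Otherwise $G=Sp(V)$ and $N=m-1<n$. The support then lies in one of the two maximal isotropic subspaces containing $L_1$, and the fiber is of type (II). Here $s=n-N$ for $O(V)$, and $s=(n-N)/2$ for $Sp(V)$.

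The spaces $\Cov(Z,V)$ and $\Cov(Z,V^*)$ are spanned by linear covariants. The linear covariants that vanish on $Z$ thus define $H$-equivariant morphisms from $\HHp$ to Grassmannians. By the above, on a general fiber they amount to the flag $(L_1,L_2)$, resp.\ to $L_1$. As $\FF$ is a closed orbit, we get an equivariant morphism $\HHp\to\FF$. Hence $\HHp$ is a homogeneous bundle over $\FF$. Its fiber is irreducible, so it is the model $X$ of type (I) or (II).

\subsection{Proofs of Theorems A and B for \texorpdfstring{$GL(V)$, $O(V)$ and $Sp(V)$}{GL(V), O(V) and Sp(V)}}
Put $e:=0$ in type (I), and $e:=1$ in type (II). The walls of $\Delta$ are $a_\ell$ and the $\alpha_i$, and they form a basis of $\Lambda$. The largest possible number of letters of index $\leq i$ in a head is $2(i-s)+e$. So $i\in\Sigma$ if and only if $i\leq2s-e$. In each case, the integer $k$ of the introduction equals $\ell-(2s-e)-1$.

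If $k\leq0$, then there is at most one block, and $\varphi_B=f_\ell$. If $k>0$, then the blocks are $B=[s+1,\ell-k]$ and $k$ singletons, and $\varphi_B=f_{\ell-k}/f_{\ell-k+1}$. So Proposition \ref{smooth} applies, and $X$ is smooth by Lemma \ref{cover}.

The chart $U_\Sigma\times\NN$ is produced by $\max(k,0)$ steps of Gaussian elimination. Its coordinates are the elimination coefficients, the first pivot, the quotients of successive pivots, and the remaining block divided by the last pivot. This is the usual chart of the iterated blow-up of $Q$ along its $k$ smallest rank loci. Its $K$-translates cover both the blow-up and $X$, so the birational map between these two varieties is an isomorphism. Applying this in the fibers over $\FF$, we get Theorem B(1), and Theorem A for these groups. \qed

\section{Case of \texorpdfstring{$SO_n$}{SOn}}\label{sSO}

The zero fiber is the same as for $O(V)$. If $m<n$, then all determinants vanish on it. So the two quotient morphisms coincide, and so do the main components, by (F3). The case $n=1$ is trivial. The case $n=2$ is that of $GL_1$, with $m$ replaced by $2m$. We now suppose that $m\geq n\geq3$.

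\subsection{The reduction principle}
The covariants with values in $V$ are no longer generated by linear ones, and only an open part of $\HHp$ will be a homogeneous bundle. Let $X$ be the model (III), and let $X'\subset X$ be the open subset where the $n$ vectors form a basis of $\Cov(Z,V)$. It contains $z_\Ch$ whenever the column $\{1\}$ is light.

\begin{proposition}\label{redSO}
The variety $\HHp$ is the union of a smooth open subset and of a homogeneous bundle over $\IG(n,E)$ with fiber $X'$. Moreover, $X$ is smooth outside $X'$.
\end{proposition}

\begin{proof}
On the open subset where the linear covariants span $\Cov(Z,V)$, the argument of Section \ref{sGL} gives the homogeneous bundle.

Embed $X$ in $\Hilb(E\otimes V)$ by choosing $\CC^n\subset E$. As $X$ is stable under a parabolic subgroup, $GL(E)\cdot X$ is closed, so it contains $\HHp$. In any chamber, the columns $\{2\},\ldots,\{n\}$ are light. So Lemmas \ref{bases} and \ref{cover} show that, at every remaining point of $\HHp$, a basis of $\Cov(Z,V)$ is formed by $n-1$ linear covariants $v_i$ and their cross product $v$. Near such a point, (F4) gives
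$$w=\sum_i\xi_i\otimes v_i+\xi\otimes v,$$
where the $\xi_i$ are the normalized basis of a subspace $R$ in an affine chart of $\Gr(n-1,E)$, and $\xi$ lies in the fixed complement defining this chart. A general orbit lies in $\mu^{-1}(0)$ if and only if $R$ is isotropic and $\xi\in R^\perp$. These conditions define a vector bundle over an open subset of $\IG(n-1,E)$. By (F3), $\HHp$ is locally the product of this bundle and of the model (I) for $O(V)$ with $s=1$. So it is smooth there. The same argument, without the isotropy condition, applies to $X$.
\end{proof}

\subsection{The chambers}
Here $c=\frac12\sum a_j$. So $\Lambda=\ZZ^n+\ZZ(\frac12,\ldots,\frac12)$, and the ratios are the forms $\frac12(\pm a_1\pm\cdots\pm a_n)$. A subset $J$ is light if $a_J<c$. Otherwise we call it \textit{heavy}, and $\sigma_J:=a_J-c$ is a generator. Two heavy sets always meet.

\begin{lemma}\label{blocks}
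For every $n\geq 3$ and every chamber, the blocks have at most two elements, and they satisfy the second hypothesis of Proposition \ref{smooth}.
\end{lemma}

\begin{proof}
Put $\alpha_n:=a_n$, and agree to omit the index $n+1$ from sets. As in (\ref{sym}), if $\alpha_j$ is a wall, then a heavy set containing $j$ but not $j+1$ stays heavy when $j$ is replaced by $j+1$.

Let $i\in\Sigma$. Every subset of $[1,i]$ with more than $i/2$ elements is heavy, since otherwise two copies of it would form a light tableau violating $(C_i)$. If $i=2h-1$, then the disjoint sets $[h,2h-2]\cup\{2h\}$ and $[1,h-1]\cup\{2h-1\}$ are both heavy, which is absurd. So $i=2h$ is even, and the blocks have at most two elements.

The set $J_h:=[h,2h-1]\cup\{2h+1\}$ is heavy. Let $J$ be any heavy set containing exactly one of $i$ and $i+1$. If $i\in J$, then $\sigma_J$ is the sum of $\alpha_i$ and of another generator. If $i+1\in J$, then the light set $J^c$ contains $i$ and has at most $h$ elements in $[1,i]$. So $J$ has at least $h$ elements in $[1,i-1]$, and $\sigma_J-\sigma_{J_h}$ is a sum of forms $\alpha_j$. Hence, apart from $\alpha_i$, the walls which are not symmetric in $i$ and $i+1$ are among
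$$\alpha_{i-1},\qquad\alpha_{i+1},\qquad\sigma_{J_h}.$$
Each of these is $a_{i+1}$ plus a symmetric form. At least one is a wall, because $\alpha_{i-1}$ is a nonnegative combination of walls.

If $\alpha_{i-1}$, resp.\ $\alpha_{i+1}$, is a wall, then we can replace $2h-1$ by $2h$, resp.\ $2h+1$ by $2h+2$, in $J_h$. So $\sigma_{J_h}$ is not a wall. If both are walls, then $[h,2h-2]\cup\{2h,2h+2\}$ is heavy. But it is disjoint from the heavy set $[1,h-1]\cup\{2h-1,2h+1\}$. So exactly one of the three forms is a wall.

It remains to see that two blocks cannot share this wall. This could only happen if $i,i+2\in\Sigma$ and $\alpha_{i+1}$ is a wall. Then the disjoint sets $[h,2h-1]\cup\{2h+3\}$ and $[1,h-1]\cup[2h,2h+2]$ would both be heavy.
\end{proof}

\begin{lemma}\label{E8}
If $n\leq6$, then the walls of every chamber form a basis of $\Lambda$.
\end{lemma}

\begin{proof}
The roots of $E_8$ are the forms $\pm a_i\pm a_j$ on $\RR^8$, and the forms $\frac12(\pm a_1\pm\cdots\pm a_8)$ with an even number of minus signs. Since $8-n\geq2$, the subspace $\RR^n$ is the intersection of the root hyperplanes $a_i=\pm a_j$, where $n<i<j$. The nonzero restrictions of the roots to $\RR^n$ are the $\pm a_i$, the $\pm a_i\pm a_j$, and all the ratios. They generate $\Lambda$, and $\Ch$ is a chamber of their arrangement. Hence $\Ch$ is an $n$-dimensional face of a Weyl chamber of $E_8$. Among the simple roots of this Weyl chamber, $8-n$ vanish on $\RR^n$. The restrictions of the $n$ others define $\Ch$ and generate $\Lambda$.
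\end{proof}

\begin{remark}
For $n=3$ there are two chambers. This agrees with the two Borel-fixed points found in \cite{LT}.
\end{remark}

\subsection{Proofs of Theorems A and B for \texorpdfstring{$SO(V)$}{SO(V)}}\label{ssSO}
If $n\leq6$, then $X$ is smooth by Proposition \ref{smooth} and Lemmas \ref{cover}, \ref{blocks} and \ref{E8}. So $\HHp$ is smooth by Proposition \ref{redSO}.

Let $n\geq7$, and consider the point $(17,10,7,3,2,1,0,\ldots,0)$ of $\Delta$. Put
$$p:=a_1-a_2-a_3,\qquad q:=a_4-a_5-a_6,\qquad g:=a_7-a_8-\cdots-a_n.$$
The ratios that vanish at this point are the forms $\frac12(\pm p\pm q\pm a_7\pm\cdots\pm a_n)$. Near the point, consider the part of $\Delta$ where $|p|+|q|<g$. There, each of these ratios has the sign of its coefficient of $a_7$, so this part is the germ of a chamber $\Ch$. The four forms $\frac12(g\pm p\pm q)$ are walls of $\Ch$, and they are linearly dependent. So $X$ is singular at $z_\Ch$, by Proposition \ref{singular}. As $\{1\}$ is light, $z_\Ch$ lies in $X'$, and $\HHp$ is singular. This proves Theorem A.

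A projective symplectic desingularization is semismall (\cite[Lemma 2.11]{Ka}), so its fibers have dimension at most $\frac12\dim Y$. Take any chamber in which $\{1\}$ is light. As $1\notin\Sigma$, the orbit $K\cdot z_\Ch$ has positive dimension. Hence
$$\dim\gamma^{-1}(0)>\dim\IG(n,E)=2n(m-n)+\tfrac12n(n+1)\geq\tfrac12\dim Y,$$
since $\dim Y=2n(m-n)+n(n+1)$. If $m\geq n=2$, then $\gamma^{-1}(0)$ is a divisor by Theorem B(1), and $\dim Y>2$. So $\gamma$ is not symplectic in either case. \qed

\subsection{Non-normality of the main component}\label{ssnormal}
We prove Proposition C. By Proposition \ref{redSO}, it is enough to show that $X$ is not normal.

Let $n=16$. Consider the $6\times16$ matrix of signs whose columns are $(1,\ldots,1)$ and the fifteen vectors with exactly two entries $+1$. Its rows, divided by $2$, are ratios $\sigma_1,\ldots,\sigma_6$. The coordinates of $\sum\lambda_p\sigma_p$ are $\kappa:=\frac12\sum\lambda_p$ and the numbers $\lambda_p+\lambda_q-\kappa$, for $p<q$. We need two properties.
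\begin{itemize}
\item \textit{If $\lambda\neq0$, then at least three coordinates are nonzero.} Otherwise $\lambda_p+\lambda_q=\kappa$ on all but at most two edges of the complete graph on six vertices. The remaining graph is connected and not bipartite, so all the $\lambda_p$ equal $\kappa/2$. Then $\kappa=\frac32\kappa$, and $\lambda=0$.
\item \textit{The only ratios in the span are the $\pm\sigma_p$.} For such a ratio we may suppose that $\sum\lambda_p=1$, and then $\lambda_p+\lambda_q\in\{0,1\}$ for all $p<q$. So the $\lambda_p$ lie in $\frac12\ZZ$, and they are congruent modulo $\ZZ$. If one of them were negative, then the five others would be positive, and the sum would be at least $2$. So $\lambda$ is a unit vector.
\end{itemize}
Thus, at a general point $b$ where all the $\sigma_p$ vanish, the coordinates have distinct nonzero absolute values, and no ratio other than the $\pm\sigma_p$ vanishes. After a signed permutation of the coordinates, $b$ lies in the interior of $\Delta$. The $\sigma_p$ are independent, so they are nonnegative on some chamber $\Ch$ containing $b$. They are the only generators that vanish at $b$; in particular, they are walls. The form $\chi:=\frac12\sum\sigma_p$ has coordinates $\pm\frac32$ and $\pm\frac12$, so it lies in $\Ch^\vee\cap\Lambda$. It vanishes at $b$, so it does not lie in $\Gamma_\Ch$.

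Even after the sign changes, the columns are distinct and have an even number of entries $+1$. So any two of them differ in at least two rows, and Lemma \ref{blocks} gives $\Sigma=\emptyset$. Hence $U$ acts freely on the orbit of $z$. If $\psi(u,y)=z$, then $u^{-1}z$ is fixed by $S$, so $u=1$ by (\ref{roots}). As all generators are visible, $y$ is then the origin. If $X$ were normal, then $\psi$ would be a local isomorphism at the origin, by Zariski's Main Theorem. This is impossible, since $\psi$ factors through $U\times\Spec\CC[\Gamma_\Ch]$, on which $\chi$ is not regular at the origin.

Finally, let $n>16$, and consider the open subset of $X$ where the last diagonal entry of $f$ is nonzero. We extract a square root of this entry, normalize the last vector, and project the other vectors to its orthogonal. The subschemes become those of the form $SO_n\times^{SO_{n-1}}Z'$. So an \'etale cover of this open subset is the product of $\Gm\times\CC^{n-1}$ and of the model for $n-1$. We conclude by induction. \qed

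\section{Case of \texorpdfstring{$SL_n$}{SLn}}\label{sSL}

\subsection{The quotient morphism}
The invariants are generated by $u_2u_1$ and by the maximal minors of $u_1$ and $u_2$. If $m<n$, then the zero fiber and the quotient morphism are those of $GL(V)$, and (F3) applies.

Let $m\geq n$. The points of $\mu^{-1}(0)$ where $u_1$ is surjective form a vector bundle over an irreducible base, on which $t$ is not identically zero. So they map to $Y_0$. The same holds for the points where $u_2$ is injective. At any other point, $t$ and the minors vanish, and $u_2u_1$ has square zero and rank $<n$. If this rank is at most $m-n$, then we may choose a factorization with $u_1$ surjective and $u_1u_2=0$. Letting $\varepsilon\to0$ in $(\varepsilon u_1,\varepsilon^{-1}u_2)$, we see that the point maps to $Y_0$. If the rank exceeds $m-n$, then the minors vanish on the whole fiber for $GL(V)$, which is thus also the fiber for $SL(V)$. So there is at most one component besides $Y_0$, and by (F3) its main component is that of $GL(V)$.

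The case $n=1$ is trivial, and $SL_2=Sp_2$. We now suppose that $m\geq n\geq3$ and $Y=Y_0$, and we put
$$r:=\min(n,m-n).$$
The general fibers are free orbits, and $\dim Y=2n(m-n)+2$. We call the $m$ components of $u_1$ the vectors, and those of $u_2$ the covectors.

\subsection{The reduction principle}
In type (IV), we put $c':=a_{[1,n]}-c$.

\begin{lemma}\label{cases}
Each point $Z\in\HHp$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The vectors span $\Cov(Z,V)$, and the covectors span $\Cov(Z,V^*)$.
\item[(b)] Exactly one of these two properties holds.
\item[(c)] There are linear covariants $v_1,\ldots,v_{n-1}$ and $\phi_1,\ldots,\phi_{n-1}$ such that $(v_i,v)$ and $(\phi_i,\phi)$ are bases of these two spaces, where $v:=\phi_1\wedge\cdots\wedge\phi_{n-1}$ and $\phi:=v_1\wedge\cdots\wedge v_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in Proposition \ref{redSO}, $Z$ is conjugate under $GL(V')\times GL(V')$ to a limit of general orbits of $n$ vectors and $n$ covectors. Such a limit, together with the matrix $0\in Q$, is a point of the model (IV) with $s=0$. We apply Lemmas \ref{bases} and \ref{cover}. The letter $j$ is light if $a_j<c'$, and $\bar j$ is light if $a_j<c$. If (a) and (b) fail, then $a_1>\max(c,c')$ inside the chamber. Since $a_1+a_j\leq c+c'$, we get $a_j<\min(c,c')$ for all $j\geq2$. This gives (c).
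\end{proof}

\begin{proposition}\label{redSL}
Let $Z\in\gamma^{-1}(0)$.
\begin{enumerate}
\item In case (a), a neighborhood of $Z$ has a smooth morphism to a model (IV) with $n-s\leq r$, sending $Z$ to a point which satisfies (a). If $n-s\leq r$, then every point $z_\Ch$ satisfying (a) is obtained in this way.
\item In case (b), a neighborhood of $Z$ has a smooth morphism to a model (V) with $n-s\leq\min(r,n-1)$, sending $Z$ to a point where the covectors are independent.
\item In case (c), $\HHp$ is smooth at $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On the open subset defined by (a), the linear covariants give a morphism to $\Gr(n,V')\times\Gr(m-n,V')$. A subscheme mapping to $(L_1,L_2)$ lies in $\Hom(V'/L_2,V)\times\Hom(V,L_1)$. Let $A:L_1\to V'/L_2$ be the natural map. For a general orbit, the equation $u_1u_2=t\,\Id$ says that its Gram matrix is $tA^{-1}$.

The corank of $A$ takes all values from $0$ to $r$. Near a point where it equals $n-s$, we can trivialize the two bundles so that $A=\diag(I_s,A_0)$. The morphism $A_0$, with values in $Q$, is smooth at this point. Indeed, its differential in the direction of $L_1$ is the surjection
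$$\Hom(L_1,V'/L_1)\to\Hom(L_1\cap L_2,V'/(L_1+L_2)).$$
The general Gram matrices are now the $\diag(tI_s,f)$ with $tf^{-1}=A_0$. Closures commute with smooth pull-back, so $\HHp$ is locally the pull-back under $A_0$ of the open subset (a) of the model (IV). Both assertions follow.

(2) By symmetry, we may suppose that the vectors span $\Cov(Z,V)$, and that the covectors span a subspace of dimension $q<n$. The open subset where the vectors span is a homogeneous bundle over $\Gr(m-n,V')$, and we work in its fiber. There $u_1=(x\ 0)$, where $x=(v_1,\ldots,v_n)$. The map $u_2$ consists of an $n\times n$ matrix $y$ and of $m-n$ further covectors, and the only equation is $xy=t\,\Id$. So, on general orbits, $y=(t/d)\adj(x)$.

The space $\Cov(Z,V^*)$ is spanned by the covectors and by the rows $v_j^\vee$ of $\adj(x)$. Choose a basis made of $q$ covectors and $n-q\geq1$ of these rows. If $v_j^\vee$ belongs to it, then $t/d$ is the coefficient of $v_j^\vee$ in the $j$-th row of $y$. Hence $t/d$ is regular near $Z$, and it vanishes at $Z$. So $y=0$ on $Z$. The $q$ chosen covectors are therefore among the $m-n$ further ones, and $q\leq r$. By (F4), our fiber is locally the product of an affine space and of the closure $X''$ of the general orbits of $n$ vectors and $q$ covectors. The coordinates of the affine space are $t/d$ and the coefficients of the last $m-n-q$ covectors.

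Consider the open subset of $X''$ where the $q$ covectors are independent. The linear relations between them and the $v_j^\vee$ form a space of dimension $q$, which projects injectively to $\CC^n$. For a general orbit, its image is the row space of the Gram matrix, by Cramer's rule $d\,\phi=\sum_j\phi(v_j)v_j^\vee$. So this open subset is a $GL_n$-homogeneous bundle over $\Gr(q,\CC^n)$, whose fiber is open in the model (V) with $s=n-q$.

(3) By (F3) and (F4), a neighborhood of $Z$ embeds in the product of an affine space of dimension $2n(m-n+1)$ and of the model (I) for $GL(V)$ with $s=1$. This model is smooth of dimension $(n-1)^2$. The coordinates of the affine space are given by
$$u_1=\sum_i\xi_i\otimes v_i+\xi\otimes v,\qquad u_2=\sum_j\eta_j\otimes\phi_j+\eta\otimes\phi.$$
Here the $\xi_i\in V'^*$ are independent, and they and $\xi$ vary freely in the directions of a fixed complement of their span. The same holds for $\eta_j,\eta\in V'$. Let $f:=(\phi_i(v_j))$. When $f$ is invertible, we have $\Id=\sum(f^{-1})_{ij}\,v_i\otimes\phi_j+v\otimes\phi/\det f$. So $\HHp$ satisfies the $n^2-1$ equations
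$$\langle\xi_i,\eta_j\rangle=\langle\xi,\eta\rangle\adj(f)_{ij},\qquad\langle\xi_i,\eta\rangle=0,\qquad\langle\xi,\eta_j\rangle=0.$$
At $Z$ we have $f=0$. As $n\geq3$, this gives $\adj(f)=0$ and $\langle\xi_i,\eta_j\rangle=0$. Varying first the $\eta_j$, then $\eta$, then $\xi$, we see that the differentials of the equations are independent at $Z$. So they define a smooth germ of dimension
$$(n-1)^2+2n(m-n+1)-(n^2-1)=\dim Y,$$
which must be the germ of $\HHp$.
\end{proof}

\subsection{Proofs of Theorems A and B for \texorpdfstring{$SL(V)$}{SL(V)}}\label{ssSL}
Suppose first that $r\leq2$ or $n=3$. The singular locus of $\HHp$ is closed and stable under homotheties, and $\gamma$ is proper. So it suffices to prove smoothness along $\gamma^{-1}(0)$, that is, at the points of the models given by Proposition \ref{redSL}.

Take an arc as in Lemma \ref{cover}. Along it, the covector $\bar j$ is $f_j/d$ times a row of the adjugate of the vectors. So it vanishes on the limit if $a_j>c$. Likewise, in type (IV), the vector $j$ vanishes on the limit if $a_j>c'$. We therefore only need the parts of $\Delta$ given by
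$$a_1\leq\min(c,c')\ \text{ in type (IV)},\qquad a_j\leq c\ \ (j>s)\ \text{ in type (V)}.$$
These are convex cones of full dimension, and they are unions of chambers. We check the hypotheses of Proposition \ref{smooth} for each of these chambers.

\smallskip
\textit{Models with $n-s\leq2$.} Write $a:=a_{n-1}$ and $b:=a_n$. In type (IV) with $n-s=2$, the hyperplanes are
$$c-p\tau\in\{0,\ b,\ a,\ a+b\},\qquad0\leq p\leq s.$$
The other integers $p$ give hyperplanes that miss the interior of our cone, so we may allow them. After the unimodular substitution of $c-p\tau$ for $c$, we may then suppose that $0\leq c\leq\tau$. This region is cut by the hyperplanes $c=a+b-\tau$, $c=b$, $c=a$ and $c=a+b$, in this order. The smaller values of $n-s$ are treated in the same way. The walls of all the chambers are listed below.
$$\begin{array}{c|l|l}
n-s&\text{type (IV)}&\text{type (V)}\\ \hline
0&c,\ \ \tau-c&c\\ \hline
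1&c,\ \ b-c,\ \ \tau-b&b,\ \ c-b\\
 &b,\ \ c-b,\ \ \tau-c&\\ \hline
2&c,\ \ a+b-\tau-c,\ \ \underline{\tau-a},\ \ a-b&\underline{c-a},\ \ a+b-c,\ \ a-b\\
 &c,\ \ c+\tau-a-b,\ \ \underline{b-c},\ \ a-b&\underline{b},\ \ c-a-b,\ \ a-b\\
 &b,\ \ c-b,\ \ a-c,\ \ \tau-a&\\
 &\underline{c-a},\ \ a+b-c,\ \ \tau-c,\ \ a-b&\\
 &\underline{b},\ \ c-a-b,\ \ \tau-c,\ \ a-b&
\end{array}$$
Each list is a basis of $\Lambda$. If $a-b$ is not in the list, then $\Sigma=\emptyset$.

If $a-b$ is in the list, then we claim that $\Sigma=\{n-1\}$. Otherwise there is a light $(n-1)$-critical tableau, with unbarred column $I$ and barred column $J$. Then $|I^c|=|J|$. Moreover, $I^c$ consists of $n$ and of indices $\leq s$, while $J$ consists of $n-1$ and of indices $\leq s$. So $a_{I^c}\leq a_J<c$, which contradicts the lightness of $I$. This proves the claim. The underlined wall is the only other wall which is not symmetric in $a$ and $b$, and it equals $b$ plus a symmetric form. So Proposition \ref{smooth} applies.

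\smallskip
\textit{The model (IV) with $n=3$ and $s=0$.} Our cone is a single chamber, with walls
$$\tau-a_1,\qquad c-a_1,\qquad a_2+a_3-c,\qquad\underline{a_1-a_2},\qquad a_2-a_3.$$
They form a basis of $\Lambda$. The light columns are those with at most one letter, so $\Sigma=\{2\}$, and Proposition \ref{smooth} applies again. Hence $\HHp$ is smooth if $r\leq2$ or $n=3$.

\smallskip
Suppose now that $r\geq3$ and $n\geq4$. We take the model (IV) with $s=n-3\geq1$, and the point of $\Delta$ given by
$$(\tau,a_{n-2},a_{n-1},a_n,c)=(3,2,1,0,3).$$
Put $p:=c-\tau$ and $q:=c-a_{n-2}-a_{n-1}$. Up to sign, the ratios that vanish at this point are
$$p,\qquad a_n-p,\qquad q,\qquad a_n-q.$$
Near the point, the region where these four forms are positive is the germ of a chamber $\Ch$. All four are walls of $\Ch$, and they are linearly dependent. So $z_\Ch$ is singular, by Proposition \ref{singular}. Inside $\Ch$ we have $c>\tau$ and $c'=s\tau+(a_n-q)>\tau$, so $z_\Ch$ satisfies (a). By Proposition \ref{redSL}(1), $\HHp$ is singular. This completes the proof of Theorem A.

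\smallskip
It remains to finish the proof of Theorem B(2). If $m=n$, then $Y$ is the surface $\det u_1\det u_2=t^n$, and $\HHp$ is the model (IV) with $s=n$. Its chambers are the cones $p\tau\leq c\leq(p+1)\tau$, for $0\leq p<n$. By Proposition \ref{smooth}, $\HHp$ is the toric surface with this fan. This is the minimal desingularization, which is symplectic.

If $m>n$, then the chamber $\tau\leq c\leq2\tau$ of the same model gives a point of $\gamma^{-1}(0)$ over every general pair $(L_1,L_2)$. Thus
$$\dim\gamma^{-1}(0)\geq2n(m-n)>\tfrac12\dim Y,$$
and $\gamma$ is not symplectic, by semismallness. Finally, for $n=2$, Theorem B(1) shows that $\HHp$ is a line bundle over $\FF$ whose zero section is contracted. It is the cotangent bundle of the projective line if $m=2$, and $\gamma$ is not semismall if $m>2$. \qed

\begin{thebibliography}{Te2}

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \textit{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

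\bibitem[Be]{Be} T.~Becker, \textit{An example of an $SL_2$-Hilbert scheme with multiplicities}, Transform. Groups \textbf{16} (2011), 915--938.

\bibitem[Ber]{Ber} A.~Berele, \textit{Construction of $Sp$-modules by tableaux}, Linear and Multilinear Algebra \textbf{19} (1986), 299--307.

\bibitem[Br]{Br} M.~Brion, \textit{Invariant Hilbert schemes}, in: Handbook of Moduli, Vol.~I, Adv. Lect. Math. \textbf{24}, International Press, 2013; arXiv:1102.0198.

\bibitem[HR]{HR} J.-C.~Hausmann and E.~Rodriguez, \textit{The space of clouds in Euclidean space}, Experiment. Math. \textbf{13} (2004), 31--47.

\bibitem[Ka]{Ka} D.~Kaledin, \textit{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[Ki]{Ki} R.~C.~King, \textit{Weight multiplicities for the classical groups}, in: Lecture Notes in Physics \textbf{50}, Springer, 1976, 490--499.

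\bibitem[KW]{KW} R.~C.~King and T.~A.~Welsh, \textit{Construction of orthogonal group modules using tableaux}, Linear and Multilinear Algebra \textbf{33} (1993), 251--283.

\bibitem[LT]{LT} C.~Lehn and R.~Terpereau, \textit{Invariant deformation theory of affine schemes with reductive group action}, J. Pure Appl. Algebra \textbf{219} (2015), 4168--4202; arXiv:1402.5385.

\bibitem[Pr]{Pr} R.~A.~Proctor, \textit{Young tableaux, Gelfand patterns, and branching rules for classical groups}, J. Algebra \textbf{164} (1994), 299--360.

\bibitem[St]{St} J.~R.~Stembridge, \textit{Rational tableaux and the tensor algebra of $gl_n$}, J. Combin. Theory Ser. A \textbf{46} (1987), 79--120.

\bibitem[Te1]{Te1} R.~Terpereau, \textit{Invariant Hilbert schemes and desingularizations of quotients by classical groups}, Transform. Groups \textbf{19} (2014), 247--281; arXiv:1301.4020.

\bibitem[Te2]{Te2} R.~Terpereau, \textit{Invariant Hilbert schemes and desingularizations of symplectic reductions for classical groups}, Math. Z. \textbf{277} (2014), 339--359; arXiv:1303.3032.

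\bibitem[We]{We} H.~Weyl, \textit{The Classical Groups. Their Invariants and Representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
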